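# The double density spectra of compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, van Mill, Soukup and Szentmiklóssy characterized the sets of densities of dense subspaces of Hausdorff and of regular spaces, and left the compact case open. In ZFC, such a set $S$ for a compact space is $\omega$-closed, has a maximum $\theta\le 2^{\min S}$, and contains $\max\{\min S,\operatorname{cf}\theta\}$. We prove that it is consistent, with large continuum, that these conditions characterize the spectra of compact spaces. In contrast, after adding fewer than $\aleph_{\omega_1}$ Cohen reals to a model of GCH, the spectrum of every compact space is an interval. In particular, their problem on gaps in compact spectra is independent of ZFC $+\ 2^{\aleph_0}=\aleph_2$.

## 1. Introduction

All spaces are infinite and Hausdorff, and intervals are intervals of cardinals. We write $d(X)$ for the density and $\pi(X)$ for the $\pi$-weight of $X$. A space is *crowded* if it has no isolated points. The *double density spectrum* of $X$ is
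$$dd(X)=\{d(D): D\text{ is dense in }X\}.$$
A set of cardinals is *$\omega$-closed* if it contains the supremum of each of its nonempty countable subsets.

### Previous results

The main theorem of Juhász, van Mill, Soukup and Szentmiklóssy [3] says that a nonempty set $S$ of infinite cardinals is the spectrum of a regular space if and only if $S$ is $\omega$-closed and $\sup S\le 2^{\min S}$. For Hausdorff spaces the bound is $2^{2^{\min S}}$.

For compact spaces there were the following partial results.

* Juhász and Shelah [4] proved that $\pi(X)=\max dd(X)$.
* Let $T$ be a set of uncountable regular cardinals that embed in $\mathcal P(\omega)/\mathrm{fin}$. By [3], there is a separable compact space of $\pi$-weight $\sup T$ whose spectrum contains $T$ and omits every $\lambda$ with $|T|+\omega<\operatorname{cf}\lambda\notin T$. Consistently, this realizes the $\omega$-closures of all sets $\{\omega\}\cup\{\omega_n:n\in a\}$, $a\subseteq\omega$.
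* Consistently, a compact spectrum need not be $\omega_1$-closed [3].
* Juhász and van Mill [2] gave sufficient conditions for a cardinal to lie in a compact spectrum. They deduced that the spectrum of a polyadic space or a locally compact group is the whole interval from its density to its weight. Peng and Zhou [6] proved the analogue for dense subgroups of compact groups.

The method of [3] for omitting a cardinal from a compact spectrum uses strong calibers. It omits all cardinals of a given cofinality together, and does not apply to countable cofinality. That paper also poses the following problem.

> **Problem** [3, Problem 3.1]. Assume $2^\kappa>\kappa^+$. Is there a compact $X$ with $d(X)=\kappa$ and $\pi(X)>\kappa^+$ such that $\kappa^+\notin dd(X)$, or at least such that $dd(X)\ne[\kappa,\pi(X)]$?

### New results

Call a nonempty set $S$ of infinite cardinals *admissible* if

* **(C1)** $S$ is $\omega$-closed;
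* **(C2)** $S$ has a maximum $\theta$, and $\theta\le 2^{\min S}$;
* **(C3)** $\max\{\min S,\operatorname{cf}\theta\}\in S$.

**Theorem A.** *In ZFC, the spectrum of every compact space is admissible.*

Conditions (C1) and (C2) are due to [3] and [4]. Condition (C3) follows by a short adaptation of the classical argument for spaces of regular $\pi$-weight. Our main result is that the converse can hold for all sets $S$ simultaneously.

**Theorem B.** *Assume GCH, and let $\chi$ be an infinite successor cardinal with no inaccessible cardinal below it. There is a ccc forcing extension in which $2^\kappa=\max\{\chi,\kappa^+\}$ for all infinite $\kappa$, and in which the following are equivalent for every nonempty set $S$ of infinite cardinals:*

1. *$S$ is admissible;*
2. *$S=dd(X)$ for a compact space $X$;*
3. *$S=dd(X)$ for a crowded zero-dimensional compact space $X$ of weight $\max S$.*

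Thus, in this model, every spectrum of a regular space that has a regular maximum is the spectrum of a compact space. For example, if $\chi>\aleph_{\omega_1}$, then
$$\{\omega,\aleph_\omega\},\qquad \{\omega,\aleph_{\omega+1}\},\qquad \{\omega,\aleph_{\omega_1},\aleph_{\omega_1+1}\},\qquad [\omega,\aleph_{\omega_1+1}]\setminus\{\aleph_{\omega_1}\}$$
are all compact spectra there. By Theorem A, $\{\omega,\aleph_{\omega_1}\}$ never is.

The characterization cannot be proved in ZFC, because the opposite extreme is also consistent.

**Theorem C.** *Let $V[G]$ be obtained by adding $\chi$ Cohen reals to $V$, for any infinite $\chi$. In $V[G]$, let $X$ be compact and $\kappa=d(X)$. If $\mu\le\pi(X)$ is infinite and $V\models\mu^\kappa=\mu$, then $\mu\in dd(X)$.*

*If $V\models\mathrm{GCH}$, then $dd(X)$ contains every regular cardinal in $[d(X),\pi(X)]$. If in addition $X$ is separable or $\chi<\aleph_{\omega_1}$, then*
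$$dd(X)=[d(X),\pi(X)].$$

**Corollary D.** *Both parts of the Problem are independent of ZFC $+\ 2^{\aleph_0}=\aleph_2$.*

Indeed, start from GCH and take any successor $\chi$ with $\aleph_2\le\chi<\aleph_{\omega_1}$. The extensions in Theorems B and C have the same cardinals, cofinalities and continuum function. In the first, $\{\kappa,\kappa^{++}\}$ is a compact spectrum whenever $2^\kappa>\kappa^+$. In the second, every compact spectrum is an interval.

We use standard facts about forcing and $\Delta$-systems [5]. Stronger conditions are smaller, and $\mathrm{Fn}(K,2)$ is the set of finite partial functions from $K$ to $2$.

## 2. Preliminaries and proof of Theorem A

Let $f:X'\to X$ be the Gleason cover of a compact space $X$. Since $f$ is closed and irreducible, a set $D\subseteq X'$ is dense if and only if $f[D]$ is dense. Hence $dd(X')=dd(X)$, and $X'$ and $X$ have the same density and $\pi$-weight. In Theorems A and C we may therefore assume that $X$ is zero-dimensional.

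**Lemma 2.1.** *Let $X$ be compact, $A$ an algebra of clopen subsets of $X$, and $\mathcal U$ a family of open sets. Suppose that no nonempty member of $A$ is covered by finitely many members of $\mathcal U$. Then some subset of $X\setminus\bigcup\mathcal U$ of size at most $d(X)$ meets every nonempty member of $A$.*

*Proof.* Let $Q$ be dense of size $d(X)$. For each $q\in Q$, use compactness to choose a point of $\bigcap\{a\in A:q\in a\}\setminus\bigcup\mathcal U$. ∎

**Proof of Theorem A.** Only (C3) needs proof. Let $\theta=\pi(X)$, and suppose $\tau=\operatorname{cf}\theta>d(X)$. Write a clopen $\pi$-base as $\bigcup_{\alpha<\tau}P_\alpha$ with $|P_\alpha|<\theta$.

Recursively, let $A_\alpha$ be the algebra generated by $\bigcup_{\beta\le\alpha}P_\beta\cup\{b_\beta:\beta<\alpha\}$. Since $|A_\alpha|<\theta$, we can choose a nonempty clopen set $b_\alpha$ containing no nonempty member of $A_\alpha$.

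Suppose $\emptyset\ne a\in A_\alpha$ and $\alpha\le\beta_1<\dots<\beta_n$. Then $a\setminus(b_{\beta_1}\cup\dots\cup b_{\beta_{n-1}})\in A_{\beta_n}$. By induction on $n$, the sets $b_{\beta_1},\dots,b_{\beta_n}$ do not cover $a$. Lemma 2.1 gives a set $D_\alpha$ of size at most $d(X)$ that meets every nonempty member of $A_\alpha$ and misses all $b_\beta$ with $\beta\ge\alpha$.

The set $D=\bigcup_{\alpha<\tau}D_\alpha$ is dense and has size at most $\tau$. Every subset of $D$ of size less than $\tau$ misses some $b_\beta$. Thus $d(D)=\tau$. ∎

The next localization argument also occurs in the proof of [3, Theorem 2.3].

**Lemma 2.2.** *Let $X$ be crowded and ccc, and let $S$ be $\omega$-closed with $dd(X)\not\subseteq S$. Then there are a nonempty open set $U$ and a dense subset $D$ of $U$ such that $\mu=|D|=d(D)$ is infinite, $\mu\notin S$, and every subset of $D$ of size less than $\mu$ is nowhere dense.*

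*Proof.* Take a dense $D_0$ with $d(D_0)\notin S$. Density does not increase on passing to an open subspace. Hence the nonempty open sets $U$ such that $d(D_0\cap W)=d(D_0\cap U)$ for all nonempty open $W\subseteq U$ form a $\pi$-base.

A maximal disjoint family $\mathcal U$ of such sets is countable. The cardinals $d(D_0\cap U)$, $U\in\mathcal U$, are infinite and have supremum $d(D_0)$. So one of them, $\mu=d(D_0\cap U)$, is not in $S$. Any dense subset $D$ of $D_0\cap U$ of size $\mu$ is as required. ∎

## 3. The forcing

Assume the hypotheses of Theorem B. Each space will be a closed subset of a Cantor cube, defined by generically chosen forbidden patterns. For each $\lambda\in S$ we add a dense set of $\lambda$ distinguished points. As in [3, Theorem 2.3], they have finite support on a block of $\lambda$ coordinates, which makes their density $\lambda$. A strong colouring, used to select the forbidden patterns, will prevent the other points of the space from producing unwanted densities.

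We use the following theorem of Erdős, Hajnal and Rado [1]. If $\rho=\nu^+=2^\nu$, there is a map $[\rho]^2\to\rho$ that takes every value on $[A]^2$ for every $A\in[\rho]^\rho$. Under our hypotheses this applies to every uncountable regular $\rho\le\chi$. This is our only use of the absence of inaccessibles.

### 3.1. Ground model data

Fix an uncountable cardinal $\theta\le\chi$.

If $\theta$ is regular, put $\ell=1$ and $\rho_0=\theta$. Otherwise put $\ell=\operatorname{cf}\theta$, and choose an increasing sequence $\langle\rho_i:i<\ell\rangle$ of regular cardinals above $\ell$ with supremum $\theta$.

Choose pairwise disjoint sets $\Theta_i$ for $i<\ell$ and $I_\lambda$ for $\lambda\in[\omega,\theta]$, with $|\Theta_i|=\rho_i$ and $|I_\lambda|=\lambda$. Put
$$\Theta=\bigcup_i\Theta_i,\qquad I=\bigcup_\lambda I_\lambda,\qquad \Gamma=\Theta\cup I.$$
Then $|\Gamma|=\theta$. Write $\Gamma$ as an increasing union of sets $K_i$, $i<\ell$, with
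$$|K_i|=\rho_i,\qquad K_i\cap\Theta=\bigcup_{j\le i}\Theta_j.$$
The sets $K_i$ and the set $\Gamma$ are called *levels*.

Fix a function $c$ with domain $\bigcup_{i<\ell}[\Theta_i]^2$ such that
$$\{c(e):e\in[A]^2\}=\mathrm{Fn}(K_i,2)\quad\text{for all }i<\ell\text{ and }A\in[\Theta_i]^{\rho_i}.\tag{3.1}$$
For each level $K$ and each $e\in\operatorname{dom}c$,
$$\text{either }\ e\cup\operatorname{dom}c(e)\subseteq K\ \text{ or }\ e\cap K=\emptyset.\tag{3.2}$$

Let $Y_\lambda=\{\lambda\}\times[I_\lambda]^{<\omega}$ and $Y=\bigcup_\lambda Y_\lambda$. We may assume $Y\cap\Gamma=\emptyset$. Members of $Y$ are called *labels*. For a label $y=(\lambda_y,a_y)$, let $z_y\in2^\Gamma$ be the characteristic function of $a_y$. Note that $z_y$ vanishes on $\Theta$.

A partial function $t$ from $\Gamma$ to $2$ *violates* $e\in\operatorname{dom}c$ if it takes the value $1$ at both points of $e$ and $c(e)\subseteq t$. For $E\subseteq\operatorname{dom}c$, call $t$ *$E$-valid* if it violates no member of $E$. Call $u\subseteq\Gamma$ *$E$-closed* if $\operatorname{dom}c(e)\subseteq u$ for every $e\in E\cap[u]^2$. The following is immediate.

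**Observation 3.1.** *If $u$ is $E$-closed and $t\in2^u$ is $E$-valid, then every extension of $t$ that does not take the value $1$ on $\Theta\setminus u$ is $E$-valid.*

### 3.2. The poset $\mathbb P_\theta$

A condition is a tuple $p=(u^p,E^p,w^p,\langle h_y^p:y\in w^p\rangle)$ such that:

* $u^p\subseteq\Gamma$ and $w^p\subseteq Y$ are finite;
* $E^p\subseteq[u^p]^2\cap\operatorname{dom}c$, and $u^p$ is $E^p$-closed;
* each $h^p_y\in2^{u^p}$ is $E^p$-valid and agrees with $z_y$ on $u^p\cap I_{\lambda_y}$.

Put $q\le p$ if $u^q\supseteq u^p$, $w^q\supseteq w^p$, $E^q\cap[u^p]^2=E^p$, and $h^q_y\supseteq h^p_y$ for all $y\in w^p$.

Say that $p$ and $q$ *agree* if $E^p$ and $E^q$ have the same trace on $[u^p\cap u^q]^2$, and $h^p_y,h^q_y$ coincide on $u^p\cap u^q$ for all $y\in w^p\cap w^q$. In that case define their *amalgam* $p\wedge q$ by
$$u=u^p\cup u^q,\qquad E=E^p\cup E^q,\qquad w=w^p\cup w^q,$$
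where $h_y$ keeps all the values specified by $p$ or $q$, and equals $z_y$ at the remaining points of $u$.

The amalgam is a condition below $p$ and $q$. Indeed, $E\cap[u^p]^2=E^p$ and $E\cap[u^q]^2=E^q$. If $y$ lies in only one of $w^p,w^q$, then $h_y$ is $E$-valid by Observation 3.1. If $y$ lies in both, then $h_y$ is $E$-valid because, for each $e\in E$, the set $e\cup\operatorname{dom}c(e)$ lies within $u^p$ or within $u^q$.

In particular, any coordinate or label can be added to a condition without changing $E^p$.

### 3.3. The iteration

We use a finite support iteration of length $\chi$. At stage $\beta$ we are given an uncountable cardinal $\theta_\beta\le\chi$ and a name $\dot S_\beta$ for a subset of $[\omega,\theta_\beta]$. We force with those conditions of $\mathbb P_{\theta_\beta}$ whose labels all satisfy $\lambda_y\in\dot S_\beta$.

It is convenient to use the dense set of conditions whose entries are decided. Explicitly, $\mathbb R_\delta$ consists of the functions $p$ on $\delta$ such that

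* $p(\beta)\in\mathbb P_{\theta_\beta}$, and $p(\beta)$ is the empty condition for all but finitely many $\beta$;
* for all $\beta<\delta$, $p\restriction\beta\in\mathbb R_\beta$ and $p\restriction\beta\Vdash\lambda_y\in\dot S_\beta$ for every $y\in w^{p(\beta)}$.

The order is coordinatewise. Put $\mathbb R=\mathbb R_\chi$. Induction on $\beta$ gives the following, which justifies all the modifications of conditions made below.

**Observation 3.2.** *Let $q\in\prod_{\beta<\chi}\mathbb P_{\theta_\beta}$ have finite support and lie coordinatewise below $p_1,\dots,p_n\in\mathbb R$. Suppose that for each $\beta$ and each $y\in w^{q(\beta)}$, some $p_k\restriction\beta$ forces $\lambda_y\in\dot S_\beta$. Then $q\in\mathbb R$.*

The *field* of $p\in\mathbb R$ is the finite set
$$F(p)=\{(\beta,z):z\in u^{p(\beta)}\cup w^{p(\beta)}\}.$$
For $F\subseteq F(p)$, the *diagram* $p|F$ records, for each $\beta$, which pairs of coordinates occurring in $F$ at $\beta$ belong to $E^{p(\beta)}$, and the values $h_y^{p(\beta)}(\zeta)$ for $(\beta,y),(\beta,\zeta)\in F$. There are only finitely many diagrams on a given $F$, and $q\le p$ implies $q|F=p|F$.

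If $p$ and $q$ have the same diagram on $F(p)\cap F(q)$, their coordinatewise amalgam $p\wedge q$ belongs to $\mathbb R$. It extends both and has field $F(p)\cup F(q)$. By the $\Delta$-system lemma, $\mathbb R$ and all $\mathbb R_\delta$ are ccc.

We have $|\mathbb R|\le\chi$. Since $\chi$ is a successor, it is regular and there are fewer than $\chi$ cardinals below it. Thus every set of cardinals $\le\chi$ in the final model appears at an intermediate stage. By GCH there are at most $\chi$ nice names for such sets. By the usual bookkeeping, we arrange that in the final model $V[G]$ every pair $(\theta,S)$ with $\omega<\theta\le\chi$ and $S\subseteq[\omega,\theta]$ equals $(\theta_\gamma,\dot S_\gamma^G)$ for some $\gamma<\chi$.

## 4. The generic spaces

Fix $\gamma<\chi$. Put $\theta=\theta_\gamma$, $S=\dot S_\gamma^G$ and $Y_S=\bigcup_{\lambda\in S}Y_\lambda$. For $p\in\mathbb R$ we now write $u^p,E^p,w^p,h^p_y$ for the components of $p(\gamma)$.

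In the **final** model $V[G]$ define
$$E=\bigcup_{p\in G}E^p,\qquad X=\{x\in2^\Gamma:x\text{ is }E\text{-valid}\},$$
and for $y\in Y_S$ put $x_y=\bigcup\{h^p_y:p\in G,\ y\in w^p\}$.

The space $X$ is closed in $2^\Gamma$, so it is compact and zero-dimensional, of weight at most $\theta$. By genericity each $x_y$ is a total function. It lies in $X$ and agrees with $z_y$ on $I_{\lambda_y}$. For $s\in\mathrm{Fn}(\Gamma,2)$, write $[s]=\{x\in X:s\subseteq x\}$.

If $p\in G$, then $E\cap[u^p]^2=E^p$. By Observation 3.1, for $t\in 2^{u^p}$ we have $[t]\ne\emptyset$ if and only if $t$ is $E^p$-valid. These sets form a base of $X$. The same observation shows that $X$ is crowded, since values on $I\setminus u^p$ may be chosen freely.

**Lemma 4.1.**

1. *The set $\{x\in X:x\restriction A\equiv0\}$ is nowhere dense if $A\subseteq I$ is infinite, or if $A\subseteq\Theta_i$ and $|\Theta_i\setminus A|<\rho_i$.*
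2. *If $y\ne y'$ are in $Y_S$, then $x_y\restriction\Theta_0\ne x_{y'}\restriction\Theta_0$.*
3. *For $\lambda\in S$, the set $\{x_y:y\in Y_\lambda\}$ is dense, and its subsets of size less than $\lambda$ are nowhere dense. Hence $S\subseteq dd(X)$.*

*Proof.* (1) The set is closed. Let $p\in G$ and let $t\in2^{u^p}$ be $E^p$-valid. It suffices to find $\xi\in A\setminus u^p$ such that $\{\xi,\eta\}\notin E$ for all $\eta\in u^p$. Then the extension of $t$ by $1$ at $\xi$ and by $0$ elsewhere lies in $X$.

If $A\subseteq I$, any $\xi\in A\setminus u^p$ works. For the other case, order $\Theta_i$ in type $\rho_i$ in $V$. Any extension of $p$ can be extended by an arbitrarily late new coordinate $\xi\in\Theta_i$ without adding pairs. So there are $\rho_i$ many suitable $\xi\in\Theta_i$, and one of them lies in $A$.

(2) Given a condition containing both labels, add a new $\xi\in\Theta_0$ and no new pairs. Put $h_y(\xi)=1$, and give all other labels the value $0$ at $\xi$. This is a condition, so genericity applies.

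(3) Let $p_0\in G$ with $p_0\restriction\gamma\Vdash\lambda\in\dot S_\gamma$, and let $t_0\in2^{u^{p_0}}$ be $E^{p_0}$-valid. Given $p\le p_0$, extend $t_0$ by zeros to an $E^p$-valid $t\in2^{u^p}$. Choose $y\in Y_\lambda\setminus w^p$ with $a_y\cap u^p=t^{-1}(1)\cap I_\lambda$, and add it to $p$ with $h_y=t$. By genericity the set in (3) is dense.

If $C\subseteq Y_\lambda$ and $|C|<\lambda$, then all $x_y$, $y\in C$, vanish on the infinite set $I_\lambda\setminus\bigcup_{y\in C}a_y$. Now apply (1). ∎

The next lemma controls all points of $X$, including those added after stage $\gamma$.

**Lemma 4.2.** *If $x\in X$ takes the value $1$ at $\rho_i$ many points of $\Theta_i$, then $x\restriction K_i=x_y\restriction K_i$ for some $y\in Y_S$.*

*Proof.* Suppose $p$ forces that $\dot x$ is a counterexample, and work in $V$. There are $A\in[\Theta_i]^{\rho_i}$ and conditions $p_\xi\le p$, for $\xi\in A$, such that $\xi\in u^{p_\xi}$ and $p_\xi\Vdash\dot x(\xi)=1$. Shrinking $A$, we may assume that the fields $F(p_\xi)$ form a $\Delta$-system with root $F$, that all diagrams $p_\xi|F$ coincide, and that $(\gamma,\xi)\notin F$ for $\xi\in A$. Let
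$$w=\{y\in Y:(\gamma,y)\in F\}.$$

Fix $\xi_0\in A$. The condition $p_{\xi_0}$ forces that $\dot x\restriction K_i$ differs from each of the finitely many $\dot x_y\restriction K_i$, $y\in w$. So there are $r\le p_{\xi_0}$ and $s\in\mathrm{Fn}(K_i,2)$ such that
$$\operatorname{dom}s\subseteq u^r,\qquad r\Vdash s\subseteq\dot x,\qquad s\not\subseteq h^r_y\ \text{ for all }y\in w.$$
For all but finitely many $\xi\in A$ we have $F(p_\xi)\cap F(r)=F$. By (3.1), two such elements $\xi\ne\eta$ satisfy $c(\{\xi,\eta\})=s$. Form
$$q=(r\wedge p_\xi)\wedge p_\eta.$$

The coordinate $\xi$ lies in neither $u^r$ nor $u^{p_\eta}$, and amalgamation fills in unspecified values on $\Theta$ by $0$. So $h^q_y(\xi)=1$ implies $y\in w^{p_\xi}$. Likewise $h^q_y(\eta)=1$ implies $y\in w^{p_\eta}$. If both values are $1$, then $y\in w$, and hence $s\not\subseteq h_y^q$. Thus no $h^q_y$ violates $\{\xi,\eta\}$.

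Since $\operatorname{dom}s\subseteq u^q$, adding $\{\xi,\eta\}$ to $E^q$ gives a condition $q'$. It still extends $r$, $p_\xi$ and $p_\eta$, because the new pair is contained in none of $u^r,u^{p_\xi},u^{p_\eta}$. But $q'$ forces that $\dot x$ violates a member of $E$, a contradiction. ∎

The following lemma is in the spirit of the HFD spaces of Hajnal and Juhász. Given a level $K$ and $s_0\in\mathrm{Fn}(K,2)$, call $s$ a *$(K,s_0)$-target* if $s_0\subseteq s\in\mathrm{Fn}(K,2)$ and $[s]\ne\emptyset$.

**Lemma 4.3.** *Let $C\subseteq Y_S$. Suppose that $\{\lambda_y:y\in C,\ s\subseteq x_y\}$ is infinite for every $(K,s_0)$-target $s$. Then there is a countable $C'\subseteq C$ such that every $(K,s_0)$-target is contained in $x_y$ for some $y\in C'$.*

*Proof.* Let $p_0$ force the hypothesis for a name $\dot C$. In $V$, take a countable elementary submodel $N$ of a sufficiently large $H(\Omega)$ containing $\mathbb R,\gamma,p_0,\dot C,K,s_0$ and the data of §3.1. We show that $p_0$ forces $\dot C\cap N$ to be as required.

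Let $p\le p_0$ force that $s$ is a target. We may assume $\operatorname{dom}s\subseteq u:=u^p$. Then $s$ extends to an $E^p$-valid $t\in2^u$. Put
$$F=F(p)\cap N,\qquad v=u\cap N,$$
$$L=N\cap\big(\{\lambda:I_\lambda\cap u\ne\emptyset\}\cup\{\lambda_z:z\in w^p\}\big).$$
These finite sets belong to $N$, as do $p|F$ and $t\restriction v$. By elementarity there is $p'\le p_0$ in $N$ with $F\subseteq F(p')$ and $p'|F=p|F$.

Since $c\in N$, the set $v$ is $E^p$-closed. Also $p'$ forces $E\cap[v]^2=E^p\cap[v]^2$. By Observation 3.1, $p'$ forces $[t\restriction v]\ne\emptyset$. Hence it forces that $s'=t\restriction(v\cap K)$ is a target. By the hypothesis and elementarity, there are $r\le p'$ and $y\in w^r$, both in $N$, such that
$$r\Vdash y\in\dot C,\qquad \lambda_y\notin L,\qquad s'\subseteq h^r_y.$$
Since $\lambda_y\in N\setminus L$, we have $y\notin w^p$ and $I_{\lambda_y}\cap u=\emptyset$.

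Now $F(r)\subseteq N$, so $F(r)\cap F(p)=F$ and $u^r\cap u=v$. We may therefore form $q=r\wedge p$. Replace $h^q_y$ by the function $h$ that equals $h^r_y$ on $u^r$, equals $t$ on $(u\setminus v)\cap K$, and equals $0$ on $(u\setminus v)\setminus K$. Then $h$ agrees with $t$ on $u\cap K$, and with $z_y$ on $u^q\cap I_{\lambda_y}$.

We check that $h$ is $E^q$-valid. It violates no member of $E^r$. Let $e\in E^p\setminus E^r$, so that $e\not\subseteq v$. By (3.2) there are two cases.

* If $e\cup\operatorname{dom}c(e)\subseteq K$, then $h$ agrees with $t$ on this set, and $t$ does not violate $e$.
* If $e\cap K=\emptyset$, then $h$ vanishes on the nonempty set $e\setminus v$.

The result is therefore a condition. It extends $r$, and it extends $p$ because $y\notin w^p$. It forces $y\in\dot C\cap N$ and $s\subseteq\dot x_y$. ∎

**Proposition 4.4.** *If $S$ is $\omega$-closed in $V[G]$ and contains $\omega$, $\operatorname{cf}\theta$ and $\theta$, then $dd(X)=S$.*

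*Proof.* By Lemma 4.1, $S\subseteq dd(X)$. In particular $X$ is separable, hence ccc. Suppose $dd(X)\not\subseteq S$, and take $U,D,\mu$ from Lemma 2.2. Then $\omega<\mu<\theta$ and $\mu\ne\ell$. Fix $s_0$ with $\emptyset\ne[s_0]\subseteq U$.

For a level $K$, put
$$D_K=\{x\in D:x\restriction K=x_y\restriction K\text{ for some }y\in Y_S\}.$$
By Lemma 4.1(2), each $x\in D_K$ has a unique such witness $y$.

**Claim 1.** *There is a chain $\mathcal K$ of levels, each containing $\operatorname{dom}s_0$, such that $|\mathcal K|<\mu$, $\bigcup\mathcal K=\Gamma$, and $D_K$ is dense in $U$ for all $K\in\mathcal K$.*

Suppose $\rho_i>\mu$. By Lemma 4.2, each point of $D\setminus D_{K_i}$ takes the value $1$ at fewer than $\rho_i$ points of $\Theta_i$. By the regularity of $\rho_i$ and Lemma 4.1(1), $D\setminus D_{K_i}$ is nowhere dense. So $D_{K_i}$ is dense in $U$.

If $\ell<\mu$, let $\mathcal K$ consist of the $K_i$ with $\rho_i>\mu$ and $\operatorname{dom}s_0\subseteq K_i$. If $\ell>\mu$, then the decreasing sequence $\langle D_{K_i}:i<\ell\rangle$ is eventually constant, because $\ell$ is regular and $|D|<\ell$. By uniqueness of witnesses its intersection is $D_\Gamma$. In this case take $\mathcal K=\{\Gamma\}$. This proves Claim 1.

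For $K\in\mathcal K$, let $C_K$ be the set of witnesses of points of $D_K$. Then $|C_K|\le\mu$, and $C_{K'}\subseteq C_K$ when $K\subseteq K'$. For each $y\in C_K$ choose $d_{K,y}\in D$ with
$$d_{K,y}\restriction K=x_y\restriction K.$$

**Claim 2.** *For each $K\in\mathcal K$, the set $C_K$ satisfies the hypothesis of Lemma 4.3.*

Let $s$ be a $(K,s_0)$-target and let $L\subseteq S$ be finite. The set
$$P=\{d_{K',y}:K'\in\mathcal K,\ y\in C_{K'},\ \lambda_y\in L,\ \lambda_y<\mu\}$$
is a subset of $D$ of size less than $\mu$, so it is nowhere dense. The set
$$P'=\{x_y:y\in C_K,\ \lambda_y\in L,\ \lambda_y>\mu\}$$
is nowhere dense by Lemma 4.1(3).

Choose a finite $s'\supseteq s$ such that $[s']$ is nonempty and misses $P\cup P'$. Choose $K'\in\mathcal K$ containing $K\cup\operatorname{dom}s'$. By Claim 1 there is a point of $D_{K'}\cap[s']$. Let $y\in C_{K'}\subseteq C_K$ be its witness. Both $x_y$ and $d_{K',y}$ lie in $[s']$, and $\lambda_y\ne\mu$ because $\mu\notin S$. It follows that $\lambda_y\notin L$, while $s\subseteq x_y$. This proves Claim 2.

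Lemma 4.3 now gives countable sets $C_K'\subseteq C_K$. Every nonempty open subset of $[s_0]$ contains $[s]$ for some $K\in\mathcal K$ and some $(K,s_0)$-target $s$. Therefore the closure of
$$\{d_{K,y}:K\in\mathcal K,\ y\in C'_K\}$$
contains $[s_0]$. But this is a subset of $D$ of size at most $|\mathcal K|\cdot\omega<\mu$, so it is nowhere dense. This contradiction completes the proof. ∎

## 5. Proof of Theorem B

Work in $V[G]$. Counting nice names gives $2^\kappa\le\max\{\chi,\kappa^+\}$ for all infinite $\kappa$. By Proposition 4.4 and the bookkeeping, $\{\omega,\chi\}$ is a compact spectrum, so $2^\omega\ge\chi$ by (C2). This gives the stated cardinal arithmetic.

The implication (3)⇒(2) is trivial, and (2)⇒(1) is Theorem A.

For (1)⇒(3), let $S$ be admissible, with $\kappa=\min S$ and $\theta=\max S$. Let $Z$ be the product of the Cantor set with the one-point compactification of the discrete space $\kappa$. Its density and weight are both $\kappa$, so $dd(Z)=\{\kappa\}$. For every space $X$,
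$$dd(X\oplus Z)=\{\max\{\kappa,\nu\}:\nu\in dd(X)\}.\tag{5.1}$$

If $\theta=\kappa$, use $Z$.

If $\theta>\max\{\kappa,\chi\}$, then (C2) gives $S=\{\kappa,\kappa^+\}$. The space $\{0,1\}^{\kappa^+}\oplus Z$ has density $\kappa$, and its weight and $\pi$-weight are $\kappa^+$. So its spectrum is $S$.

In the remaining case, $\omega<\theta\le\chi$. The set $S'=S\cup\{\omega,\operatorname{cf}\theta\}$ is $\omega$-closed. By the bookkeeping and Proposition 4.4, there is a crowded zero-dimensional compact $X$ of weight $\theta$ with $dd(X)=S'$. By (5.1) and (C3), $dd(X\oplus Z)=S$. ∎

## 6. Proof of Theorem C

Now let $G$ be $\mathrm{Fn}(\chi,2)$-generic over $V$. For $J\subseteq\chi$ in $V$, put $G_J=G\cap\mathrm{Fn}(J,2)$ and
$$\mathcal A_J=\mathcal P(\kappa)\cap V[G_J].$$
Every subset of $\kappa$ in $V[G]$ belongs to some $\mathcal A_J$ with $|J|\le\kappa$. We need a standard consequence of mutual genericity.

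**Lemma 6.1.** *If $a\in\mathcal A_J$, $b\in\mathcal A_K$ and $a\subseteq b$, then $a\subseteq m\subseteq b$ for some $m\in\mathcal A_{J\cap K}$.*

*Proof.* Work over $V[G_{J\cap K}]$. Choose an $\mathrm{Fn}(J\setminus K,2)$-name $\dot a$ for $a$, an $\mathrm{Fn}(K\setminus J,2)$-name $\dot b$ for $b$, and $(p,q)\in G_{J\setminus K}\times G_{K\setminus J}$ forcing $\dot a\subseteq\dot b$. Let
$$m=\{\xi<\kappa:\text{some }p'\le p\text{ forces }\xi\in\dot a\}.$$
Clearly $a\subseteq m$. If $\xi\in m$, then no extension of $q$ forces $\xi\notin\dot b$. Hence $m\subseteq b$. ∎

Let $X$ be compact and zero-dimensional with $d(X)=\kappa$, and suppose $V\models\mu^\kappa=\mu$. Then $\mu>\kappa$. By [4] we may assume $\mu<\pi(X)$. Identify a dense subset of $X$ with $\kappa$. Taking traces identifies the clopen algebra of $X$ with a subalgebra $B$ of $\mathcal P(\kappa)$. Let $B^+=B\setminus\{\emptyset\}$.

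If $|J|\le\mu$, then $|\mathcal A_J|\le\mu$, by counting nice names. For each $m\in\mathcal A_J$ that contains a member of $B^+$, choose one such member. The chosen sets do not form a $\pi$-base. Hence there is $b\in B^+$ such that
$$\text{there are no }a\in B^+\text{ and }m\in\mathcal A_J\text{ with }a\subseteq m\subseteq b.\tag{$*_J$}$$

Fix a name for $B$ and a condition $p_0\in G$ forcing these facts. Working in $V$ and using the maximal principle, recursively choose nice names $\dot b_\alpha$ for subsets of $\kappa$, and sets $s_\alpha\in[\chi]^{\le\kappa}$, for $\alpha<\mu^+$, such that

* $\dot b_\alpha$ is an $\mathrm{Fn}(s_\alpha,2)$-name;
* $p_0$ forces that $\dot b_\alpha\in\dot B^+$ and that $\dot b_\alpha$ satisfies $(*_J)$ for $J=\bigcup_{\beta<\alpha}s_\beta$.

Since $\mu^\kappa=\mu$ in $V$, the $\Delta$-system lemma gives a set $Z\subseteq\mu^+$ in $V$, of size $\mu$, such that the $s_\alpha$, $\alpha\in Z$, form a $\Delta$-system with some root $R$. After deleting the least element of $Z$, we have $R\subseteq\bigcup_{\beta<\alpha}s_\beta$ for all $\alpha\in Z$. The sets $t_\alpha=s_\alpha\setminus R$, $\alpha\in Z$, are pairwise disjoint.

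Write $b_\alpha=\dot b_\alpha^G$. Since $(\chi\setminus t_\alpha)\cap s_\alpha=R$, Lemma 6.1 and the choice of $b_\alpha$ give
$$a\not\subseteq b_\alpha\quad\text{whenever }\alpha\in Z\text{ and }a\in B^+\cap\mathcal A_{\chi\setminus t_\alpha}.\tag{6.1}$$

For each $T\in([Z]^{\le\kappa})^V$, put
$$J_T=\chi\setminus\bigcup_{\alpha\in Z\setminus T}t_\alpha,\qquad B_T=B\cap\mathcal A_{J_T}.$$
There are $\mu$ such sets $T$. The subalgebras $B_T$ cover $B$, because a set of size at most $\kappa$ meets at most $\kappa$ of the $t_\alpha$.

Let $\emptyset\ne a\in B_T$, and let $\alpha_1,\dots,\alpha_n\in Z\setminus T$ be distinct. Then
$$a\setminus(b_{\alpha_1}\cup\dots\cup b_{\alpha_{n-1}})\in B\cap\mathcal A_{\chi\setminus t_{\alpha_n}}.$$
By (6.1) and induction on $n$, the sets $b_{\alpha_1},\dots,b_{\alpha_n}$ do not cover $a$.

Regard the members of $B$ as clopen subsets of $X$ again. Lemma 2.1 gives $D_T\subseteq X$ of size at most $\kappa$ that meets every nonempty member of $B_T$ and misses every $b_\alpha$ with $\alpha\in Z\setminus T$.

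The set $D=\bigcup_TD_T$ is dense in $X$ and has size at most $\mu$. Each of its points lies in $b_\alpha$ for at most $\kappa$ indices $\alpha\in Z$. A dense subset of $D$ must meet every $b_\alpha$, and $|Z|=\mu>\kappa$. Therefore $d(D)=\mu$. This proves the first assertion.

Finally, suppose $V\models\mathrm{GCH}$, and let $\kappa<\mu<\pi(X)$. If $\operatorname{cf}\mu>\kappa$, in particular if $\mu$ is regular, then $\mu^\kappa=\mu$ in $V$, so $\mu\in dd(X)$. If $\operatorname{cf}\mu=\omega$, then $\mu$ is the supremum of countably many regular cardinals above $\kappa$, so $\mu\in dd(X)$ by (C1).

When $\kappa=\omega$, these two cases are exhaustive. When $\chi<\aleph_{\omega_1}$, we have $\pi(X)\le2^\kappa\le\max\{\chi^+,\kappa^+\}$. Hence $\mu<\aleph_{\omega_1}$, so $\mu$ is regular or has countable cofinality, and again the two cases are exhaustive. The endpoints $d(X)$ and $\pi(X)$ always belong to $dd(X)$, so the proof is complete. ∎

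Theorem C does not decide whether singular cardinals $\mu$ with $\omega<\operatorname{cf}\mu\le d(X)$ can be omitted when $\chi\ge\aleph_{\omega_1}$. Corollary D does not depend on this case.
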